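\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mr}{\mathbb R}
\newcommand{\intx}{\mathring X}
\newcommand{\C}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dvol}{d\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[A Transformation Operator]{A Transformation Operator and Inverse
Scattering on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This article gives a short proof of a theorem of S\'a Barreto
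\cite[Theorem 8.1]{SB}: the scattering matrix at all energies determines an
asymptotically hyperbolic manifold, up to an isometry that fixes the boundary.
The theorem is proved in its original generality, as Theorem \ref{main} below.
Eigenvalues and trapped geodesics are allowed, and the metric is not assumed
to be even, or known, near infinity.

The manifolds in question are compact with boundary, and their interiors carry
complete metrics whose curvature tends to $-1$ at the boundary. Their spectral
theory is due to Mazzeo and Melrose \cite{Maz,MM}. Their scattering matrix was
studied by Graham and Zworski \cite{GZ} and by Joshi and S\'a Barreto
\cite{JS}, who recovered the Taylor series of the metric at the boundary from
one energy.

The proof of the global result in \cite{SB} has four stages. Energy estimates
show that Friedlander's radiation fields \cite{Fr} exist and are smooth. A
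support theorem for them is deduced from uniqueness theorems of Alinhac,
H\"ormander and Tataru. The metric near the boundary is read off from conormal
expansions of waves, with a long additional argument when there are
eigenvalues. The rest of the manifold is obtained from the solution of the
inverse boundary spectral problem by the boundary control method
\cite{Be,BK,KKL}. The extensions to complex hyperbolic ends \cite{GS} and to
partial data \cite{HS} also go through radiation fields. The results of
\cite{IK,IL} allow much more general ends, but they assume that the metric is
known on one of them.

We work instead with a single operator $W$, defined in section \ref{sec:W} by
an absolutely convergent integral. It is an analogue of the inverse of the
transformation operator of one-dimensional scattering theory \cite{Mar}.
It is also the radiation field in a weak form, with values in $H^{-2}$ of the
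boundary. At that level of regularity its existence is just d'Alembert's
formula.

In section \ref{sec:supp} we prove the support theorem for $W$. The null
coordinates, the foliation and the final appeal to Tataru's theorem are taken
from \cite{SB}, where a Carleman estimate of Alinhac \cite{Al} is used; see
\cite{IoK} for a related characteristic problem. The simplification comes from
smoothing the wave once in the boundary variables and using a linear weight.
The Carleman estimate is then one integration by parts, in the spirit of Agmon
and Nirenberg \cite{AN}, and there is no need to prove vanishing to infinite
order.

In section \ref{sec:U} we show that two manifolds with the same scattering
matrix are related by a unitary operator $U$ which intertwines their Laplacians
and their operators $W$. As in \cite{SB}, the eigenfunctions are matched by
means of the residues of the scattering matrix. They play no further role.

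In section \ref{sec:inv} we prove that $U$ is induced by an isometry. Near the
boundary $U$ is triangular and unitary, hence diagonal, and a few lines show
that it is the identity there. This is the classical reasoning behind the
Gel'fand--Levitan--Marchenko theory, and it replaces the conormal expansions.
For the interior we use Belishev's idea of recovering a manifold from the
algebra generated by its distance functions \cite{BD}. This step is proved in
full. It could also be deduced from \cite{HLOS}.

Apart from textbook material, we quote only the stationary scattering theory
and the theorem of Tataru stated in section \ref{sec:pre}. Both are also used
in \cite{SB}. No result of \cite{SB}, and no uniqueness theorem for an inverse
problem, is assumed.

\section{Asymptotically Hyperbolic Manifolds and the Scattering Matrix}
\label{sec:pre}

Let $X$ be a compact $C^\infty$ manifold of dimension $n+1\ge2$, with boundary
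$M$ and interior $\intx$. As is implicit in \cite{SB}, every component of $X$
meets $M$. A metric $g$ on $\intx$ is asymptotically hyperbolic if, for a
defining function $x$ of $M$, the tensor $x^2g$ extends to a smooth metric on
$X$ for which $|dx|=1$ on $M$. One can then choose $x$ and a collar
$[0,\eps]_x\times M_y$ so that
\begin{equation}\label{normal}
g=\frac{dx^2+h(x)}{x^2},
\end{equation}
where $h(x)$ is a smooth family of metrics on $M$, see \cite{GZ,JS}. We fix such
a choice and put $h_0=h(0)$. We write $H^k$ for the Sobolev space $H^k(M)$ and
$\|\cdot\|_k$ for its norm. In particular $H^0=L^2(M,\dvol_{h_0})$.

Let $\Delta_g$ be the positive Laplacian and $P=\Delta_g-n^2/4$. Since $g$ is
complete, $P$ is self-adjoint on $\{f\in L^2(X):Pf\in L^2(X)\}$. For
$\la\in\mr\setminus0$ and $\psi\in C^\infty(M)$ the problem
\begin{equation}\label{poisson}
(P-\la^2)v=0,\quad v=x^{\frac n2+i\la}F_++x^{\frac n2-i\la}F_-,\quad
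F_\pm\in C^\infty(X),\quad F_+|_M=\psi
\end{equation}
has exactly one solution $v=\Phi(\la)\psi$. The scattering matrix is defined by
$A(\la)\psi=F_-|_M$.

We use the following facts, which come from \cite{Maz,MM,JS,GZ}. For (a)--(d)
see \cite[\S3]{GZ}, in particular Propositions 3.1 and 3.4--3.6. For (e) see
\cite[Theorem 1.1]{JS}.

\begin{enumerate}
\item[(a)] The negative spectrum of $P$ consists of finitely many eigenvalues
of finite multiplicity. For $\kappa>0$ the space $\Hh_\kappa=\ker(P+\kappa^2)$
is contained in $x^{\frac n2+\kappa}C^\infty(X)$. We define
$\beta_\kappa:\Hh_\kappa\to H^0$ by
$\beta_\kappa f=x^{-\frac n2-\kappa}f|_M$.

\item[(b)] For $f\in C_c^\infty(\intx)$ the limits $(P-\la^2\mp i0)^{-1}f$ exist
in $C^\infty(\intx)$, locally uniformly in $\la>0$. After multiplication by
$x^{-\frac n2\pm i\la}$ they are continuous functions of $\la$ with values in
$C^\infty(X)$.

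\item[(c)] Both $\Phi(\la)\psi\in C^\infty(\intx)$ and
$A(\la)\psi\in C^\infty(M)$ depend continuously on $(\la,\psi)$. Uniformly for
$(\la,\psi)$ in compact sets,
\[
\Phi(\la)\psi=x^{\frac n2+i\la}\psi+x^{\frac n2-i\la}A(\la)\psi
+O(x^{\frac n2+1}).
\]

\item[(d)] There is a meromorphic family $S(s)$, $s\in\mathbb C$, with
$S(\frac n2-i\la)=A(\la)$. For every $\kappa>0$ its residue at
$s=\frac n2+\kappa$ is $\beta_\kappa\beta_\kappa^*-p_\kappa$, where $p_\kappa$
is a differential operator on $M$, possibly zero.

\item[(e)] $A(\la)$ is a pseudodifferential operator with principal symbol
$c(\la)|\zeta|_{h_0}^{-2i\la}$, where $c(\la)\ne0$ does not depend on $g$.
\end{enumerate}

For $f\in L^2(X)$, the \emph{wave with data $f$} is $u(t)=\cos(t\sqrt P)f$. It
solves $(\p_t^2+P)u=0$ and is even in $t$.

\begin{thm}[Tataru]\label{tataru}
Let $V\subset\intx$ be open, $T>0$ and $f\in L^2(X)$. The wave with data $f$
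vanishes on $(-T,T)\times V$ if and only if $f$ vanishes on
$\{z:\dist(z,V)<T\}$.
\end{thm}

The ``if'' part is finite speed of propagation. The converse is the usual
global form of the theorem of \cite{Ta}: a smooth solution of
$(\p_t^2+P)u=0$ which vanishes on $(-T,T)\times V$ also vanishes where
$|t|+\dist(z,V)<T$. See \cite{KKL,LL}. Convolution in $t$ reduces the case of
$L^2$ data to that of smooth solutions.

\section{The Transformation Operator}\label{sec:W}

Put $r=-\log x$ and $r_0=-\log\eps$. For $R\ge r_0$ let $\C_R=\{r>R\}$, and let
$\C=\C_{r_0}$ be the whole open collar. Since $g=dr^2+e^{2r}h$,
\begin{equation}\label{nbhd}
\{z:\dist(z,\C_{R+T})<T\}=\C_R,\qquad R\ge r_0,\ T>0.
\end{equation}
On $\C$ we have $\dvol_g=\omega^2\,dr\,\dvol_{h_0}$, where
$\omega=x^{-n/2}(\det h(x)/\det h_0)^{1/4}$. For a function $f$ on $\C$ we
write $f(r)$ for the function $(\omega f)(e^{-r},\cdot)$ on $M$. This
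identifies $L^2(\C)$ with $L^2((r_0,\infty);H^0)$.

Let $B(x)$ be the symmetric second order operator on $M$ defined by
\[
\langle B(x)v,v\rangle_{H^0}=x\int_M|d_yv|_{h(x)}^2\,\dvol_{h_0}.
\]
Conjugating $\Delta_g=-\omega^{-2}\p_r\omega^2\p_r+x^2\Delta_{h(x)}$ by $\omega$,
we find that under our identification
\begin{equation}\label{Q}
P=-\p_r^2+Q(r),\qquad Q(r)=x\big(B(x)+q\big).
\end{equation}
Here $q=x^{-1}(\omega^{-1}\p_r^2\omega-n^2/4)-\omega^{-1}B(x)\omega$ is a
function which is smooth up to $x=0$. In particular
$\|Q(r)v\|_{-2}\le Ce^{-r}\|v\|_0$. We take $\eps\le1$ so small that
\begin{equation}\label{mono}
\langle B'(x)v,v\rangle_{H^0}\ge\tfrac12\|d_yv\|_0^2,\qquad 0\le x\le\eps.
\end{equation}

If $u$ is the wave with data $f$, we define, for $r>r_0$,
\begin{equation}\label{defW}
Kf(r)=\frac12\iint_{\rho>r+|t|}Q(\rho)u(t,\rho)\,dt\,d\rho,\qquad
Wf(r)=f(r)-Kf(r).
\end{equation}
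We call $W$ the \emph{transformation operator}. To study it we use the null
coordinates
\[
\xi=e^{-(r+t)/2},\qquad \eta=e^{-(r-t)/2}.
\]
They map the wedge $\{r>r_0+|t|\}$ onto the square $\Sigma=(0,\sqrt\eps)^2$, and
\begin{equation}\label{null}
\xi\eta=x,\qquad d\xi\,d\eta=\tfrac12x\,dt\,dr,\qquad
\p_r^2-\p_t^2=x\,\p_\xi\p_\eta.
\end{equation}

\begin{prop}\label{dalembert}
For every $f\in L^2(X)$ the integral in \eqref{defW} converges absolutely in
$H^{-2}$, and
\begin{equation}\label{Kbound}
\|Kf(r)\|_{-2}\le Ce^{-r}\|f\|_{L^2(X)}.
\end{equation}
Hence $W:L^2(X)\to L^2((r_0,\infty);H^{-2})$ is bounded. Moreover
$u\in L^2(\Sigma,d\xi\,d\eta;H^0)$, and on $\Sigma$
\begin{equation}\label{dal}
u=\frac{Wf(r+t)+Wf(r-t)}2+\int_0^\xi\!\!\int_0^\eta(B+q)u\;d\eta'\,d\xi'.
\end{equation}
\end{prop}

\begin{proof}
We first observe that
\begin{equation}\label{ext}
\|u(t)\|_{L^2(\C_{r_0+|t|})}\le C\|f\|_{L^2(X)},\qquad t\in\mr.
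\end{equation}
On the nonnegative spectral subspace of $P$ this is the spectral theorem. Its
complement is finite dimensional and is spanned by the spaces $\Hh_\kappa$. For
$f\in\Hh_\kappa$ we have $u=\cosh(\kappa t)f$ and
$\|f(r)\|_0=O(e^{-\kappa r})$ by (a), so \eqref{ext} holds there too.

By \eqref{ext} and the Cauchy--Schwarz inequality,
\[
\int_{r+|t|}^\infty\|Q(\rho)u(t,\rho)\|_{-2}\,d\rho\le Ce^{-r-|t|}\|f\|_{L^2(X)},
\]
and integration in $t$ gives \eqref{Kbound}. Since $x\le e^{-|t|}$ in the wedge,
\eqref{null} and \eqref{ext} also give $u\in L^2(\Sigma;H^0)$.

Let $k$ be the double integral in \eqref{dal}. It is continuous with values in
$H^{-2}$, even in $t$, and equal to $Kf$ at $t=0$. By \eqref{Q} and
\eqref{null} the wave equation reads $\p_\xi\p_\eta u=(B+q)u$, so
$\p_\xi\p_\eta(u-k)=0$. Being even in $t$, the difference $u-k$ therefore has
the form $\alpha(r+t)+\alpha(r-t)$. It is continuous in $t$ with values in
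$L^2_{\rm loc}(dr;H^{-2})$, and setting $t=0$ gives $2\alpha=Wf$.
\end{proof}

\begin{remark}
Letting $t\to\infty$ in \eqref{dal} with $s=t-r$ fixed shows that
$\frac12Wf(-s)$ is the forward radiation field $\mathcal R_+(0,f)(s)$ of
\cite{SB}, for $s<-r_0$. Thus the next theorem contains
\cite[Theorem 7.1]{SB}. We shall not need this remark.
\end{remark}

\section{The Support Theorem}\label{sec:supp}

In this section we prove

\begin{thm}\label{support}
Let $f\in L^2(X)$ and $R\ge r_0$. Then $f$ vanishes on $\C_R$ if and only if
$Wf$ vanishes on $(R,\infty)$.
\end{thm}

The main step is a uniqueness result in a triangle. In what follows
$B=B(\xi\eta)$.

\begin{lemma}\label{triangle}
Let $0<m\le\sqrt\eps$ and $\Omega=\{\xi>0,\ \eta>0,\ \xi+\eta<m\}$. Suppose that
$v\in L^2(\Omega;H^2)$ and $F\in L^2(\Omega;H^0)$ satisfy, almost everywhere in
$\Omega$,
\begin{equation}\label{ineq}
v(\xi,\eta)=\int_0^\xi\!\!\int_0^\eta F\,d\eta'\,d\xi',\qquad
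\|F-Bv\|_0\le C\big(\|v\|_0+\xi\eta\|d_yv\|_0\big).
\end{equation}
Then $v=0$.
\end{lemma}

\begin{proof}
Put $\mu=\xi+\eta$, $D=\p_\xi+\p_\eta$ and $L=\p_\xi\p_\eta-B$. Let
$(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega\times M)$. For $\tau\ge1$,
\[
L_\tau:=e^{-\tau\mu}Le^{\tau\mu}=\p_\xi\p_\eta+\tau^2-B+\tau D.
\]
The operator $\p_\xi\p_\eta+\tau^2$ is symmetric and commutes with the
antisymmetric operator $D$. Also $D(\xi\eta)=\mu$. So for
$w\in C_c^\infty(\Omega;H^2)$, using \eqref{mono},
\[
\re(L_\tau w,Dw)=\tau\|Dw\|^2+\tfrac12\big(\mu B'(\xi\eta)w,w\big)
\ge\tau\|Dw\|^2+\tfrac14\|\mu^{1/2}d_yw\|^2.
\]
The left side is at most $\frac\tau2\|Dw\|^2+\frac1{2\tau}\|L_\tau w\|^2$.
Since $m\le1$, we have $\xi\eta\le\mu^{1/2}$, and $\|w\|\le\|Dw\|$ by
Poincar\'e's inequality. Writing $w=e^{-\tau\mu}z$, we obtain
\begin{equation}\label{carleman}
\tau\|e^{-\tau\mu}z\|^2+\tau\|e^{-\tau\mu}\xi\eta\,d_yz\|^2
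\le2\|e^{-\tau\mu}Lz\|^2,\qquad z\in C_c^\infty(\Omega;H^2).
\end{equation}

Fix $m'\in(0,m)$ and a smooth function $\chi$ which equals $1$ on
$(-\infty,m']$ and vanishes on a neighborhood of $[m,\infty)$. Let
$z=\chi(\mu)v$, and extend $z$, $v$ and $F$ by zero outside $\Omega$. The
integral formula in \eqref{ineq} then holds in the whole half-plane
$\{\mu<m\}$. It shows that $Dv\in L^2(\Omega;H^0)$ and that, in the sense of
distributions on $\mr^2$,
\[
\p_\xi\p_\eta z=\chi F+\chi'Dv+\chi''v\in L^2(\mr^2;H^0).
\]
Convolve $z$ in $(\xi,\eta)$ with mollifiers supported in the open positive
quadrant. This gives $z_j\in C_c^\infty(\Omega;H^2)$ such that $z_j\to z$ in
$L^2(\mr^2;H^2)$ and $\p_\xi\p_\eta z_j\to\p_\xi\p_\eta z$ in
$L^2(\mr^2;H^0)$. Hence \eqref{carleman} holds for $z$.

Now $Lz=\chi(F-Bv)+(\chi'Dv+\chi''v)$. By \eqref{ineq}, the contribution of the
first term is absorbed by the left side of \eqref{carleman} when $\tau$ is
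large. The second term is square integrable and supported in $\{\mu\ge m'\}$.
Therefore
\[
\tau e^{-2\tau m'}\|v\|^2_{L^2(\{\mu<m'\}\times M)}
\le\tau\|e^{-\tau\mu}z\|^2\le Ce^{-2\tau m'},
\]
with $C$ independent of $\tau$. We let $\tau\to\infty$ and then $m'\to m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
Let $u$ be the wave with data $f$. If $f$ vanishes on $\C_R$, then $u=0$ for
$r>R+|t|$, by \eqref{nbhd} and finite speed of propagation. So $Kf$ and $Wf$
vanish on $(R,\infty)$.

Conversely, suppose that $Wf=0$ on $(R,\infty)$, and let $m=e^{-R/2}$. The first
term on the right of \eqref{dal} vanishes for $\xi,\eta<m$. Put
$\Lambda=1+\Delta_{h_0}$ and
\[
v=\Lambda^{-1}u\in L^2(\Omega;H^2),\qquad
F=\Lambda^{-1}(B+q)u\in L^2(\Omega;H^0).
\]
By \eqref{dal}, $v$ and $F$ satisfy the first condition in \eqref{ineq}.
Moreover
\[
F-Bv=\Lambda^{-1}[B,\Lambda]v+\Lambda^{-1}q\Lambda v.
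\]
The commutator $[B,\Lambda]$ is $\xi\eta$ times a differential operator of order
at most three on $M$, with coefficients smooth in $x\in[0,\eps]$. So
$\|\Lambda^{-1}[B,\Lambda]v\|_0\le C\xi\eta\|v\|_1$. The operator
$\Lambda^{-1}q\Lambda$ is bounded on $H^0$, uniformly in $x$. Thus the second
condition in \eqref{ineq} holds as well, and Lemma \ref{triangle} gives $u=0$
in $\Omega$.

In the original variables $\Omega$ is the set
\[
r>R+2\log\big(2\cosh(t/2)\big)=R+|t|+2\log\big(1+e^{-|t|}\big).
\]
For each $T>0$ it follows that $u$ vanishes on $(-T,T)\times\C_{R+\delta+T}$,
where $\delta=2\log(1+e^{-T})$. By Theorem \ref{tataru} and \eqref{nbhd}, $f$
vanishes on $\C_{R+\delta}$. Finally, $\delta\to0$ as $T\to\infty$.
\end{proof}

\section{The Transformation Operator and the Scattering Matrix}\label{sec:U}

Let $(X_j,g_j)$, $j=1,2$, be asymptotically hyperbolic manifolds with the same
boundary $M$, each written in the form \eqref{normal}. We attach the index $j$
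to the objects defined above, and we assume that
\begin{equation}\label{same}
A_1(\la)=A_2(\la),\qquad\la\in\mr\setminus0.
\end{equation}
By (e), the ratio of the lengths of a nonzero covector in the two boundary
metrics is a number $a>0$ with $a^{2i\la}=1$ for all $\la\ne0$. So the two
manifolds have the same $h_0$. We use the same $\eps$ for both, and we identify
their collars by means of the coordinates $(x,y)$. The operators $W_1$ and
$W_2$ then take values in the same space. We will prove

\begin{thm}\label{unitary}
If \eqref{same} holds, there is a unitary operator $U:L^2(X_1)\to L^2(X_2)$ such
that $UP_1=P_2U$ and $W_2U=W_1$.
\end{thm}

The reason is that $W$ sends each eigenfunction to its leading asymptotics. To
see this on a single manifold, let $\la\in\mr\cup i\mr$, and let $v$ solve
$(P-\la^2)v=0$ on $\C$ with $\|v(r)\|_0=O(e^{-|\im\la|r})$. Substituting
$u=\cos(\la t)v$ in the integral \eqref{defW} gives
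\[
K_\la v(r)=\int_r^\infty\frac{\sin\la(\rho-r)}{\la}\,Q(\rho)v(\rho)\,d\rho.
\]
Since $|\la^{-1}\sin\la s|\le se^{|\im\la|s}$ for $s\ge0$, and
$(\p_r^2+\la^2)K_\la v=Qv=(\p_r^2+\la^2)v$, we have
\begin{equation}\label{jost}
\|K_\la v(r)\|_{-2}=O\big(e^{-(1+|\im\la|)r}\big),\qquad
(\p_r^2+\la^2)(v-K_\la v)=0.
\end{equation}

\begin{lemma}\label{point}
If $\kappa>0$ and $f\in\Hh_\kappa$, then $Wf(r)=e^{-\kappa r}\beta_\kappa f$. The
map $\beta_\kappa$ is injective, and $\ker P=\{0\}$.
\end{lemma}

\begin{proof}
For $f\in\Hh_\kappa$ we have $Kf=K_{i\kappa}f$. By (a) and \eqref{jost}, the
difference $Wf(r)-e^{-\kappa r}\beta_\kappa f$ solves $w''=\kappa^2w$ and is
$O(e^{-(1+\kappa)r})$, so it is zero. If $f\in\ker P$, then
$Kf(r)=\int_r^\infty(\rho-r)Qf\,d\rho$ and $(Wf)''=f''-Qf=0$. As $Wf$ is square
integrable, it vanishes.

It remains to see that an eigenfunction $f$ with $Wf=0$ is zero. By Theorem
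\ref{support} it vanishes on $\C$. The wave with data $f$ is at each time a
multiple of $f$, so it vanishes on $\mr\times\C$. Theorem \ref{tataru}, with
$T\to\infty$, gives $f=0$.
\end{proof}

Let $\Hh_+$ be the spectral subspace of $P$ for $(0,\infty)$. For
$\phi\in C_c((0,\infty);C^\infty(M))$ put
\[
J\phi=\frac1{\sqrt{2\pi}}\int_0^\infty\Phi(\la)\phi(\la)\,d\la.
\]
The first assertion of the next lemma is the standard eigenfunction expansion,
compare \cite{IK}. We include its proof.

\begin{lemma}\label{cont}
$J$ extends to a unitary operator from $L^2((0,\infty);H^0)$ onto $\Hh_+$, and
$PJ=J\la^2$. For $\phi\in C_c((0,\infty);C^\infty(M))$,
\begin{equation}\label{WJ}
WJ\phi(r)=\frac1{\sqrt{2\pi}}\int_0^\infty
\big(e^{-i\la r}\phi(\la)+e^{i\la r}A(\la)\phi(\la)\big)\,d\la.
\end{equation}
\end{lemma}

\begin{proof}
Write $\hat\phi(r)=(2\pi)^{-1/2}\int_0^\infty e^{-i\la r}\phi(\la)\,d\la$. By
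(c),
\begin{equation}\label{split}
J(e^{it\la}\phi)=\one_\C\Big(\hat\phi(r-t)+\widehat{A\phi}(-r-t)\Big)
+\int_0^\infty e^{it\la}E(\la)\,d\la,
\end{equation}
where $E\in C_c((0,\infty);L^2(X))$. The same decomposition and Plancherel's
theorem give $\|J(b\phi)\|_{L^2(X)}\le C_\phi\sup|b|$ for bounded continuous
functions $b(\la)$.

Clearly $PJ\phi=J(\la^2\phi)$. Therefore $b(P)J\phi=J(b(\la^2)\phi)$ when
$b=(\,\cdot-\zeta)^{-1}$, $\zeta\notin\mr$. By uniform approximation this holds
for every continuous $b$ vanishing at infinity. Hence $J\phi\in\Hh_+$, and the
left side of \eqref{split} is $e^{it\sqrt P}J\phi$, whose norm is $\|J\phi\|$.
As $t\to+\infty$, the norm of the first term on the right tends to $\|\phi\|$
and that of the second tends to $0$. The third tends to $0$ by the
Riemann--Lebesgue lemma. So $J$ is an isometry.

If $f\in C_c^\infty(\intx)$, then by (b) the difference
$(P-\la^2-i0)^{-1}f-(P-\la^2+i0)^{-1}f$ solves \eqref{poisson}, with boundary
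value $\psi$ depending continuously on $\la$. By uniqueness it equals
$\Phi(\la)\psi$. Stone's formula now shows that $b(P)f$ is in the range of $J$
for every $b\in C_c((0,\infty))$. Such vectors span a dense subspace of
$\Hh_+$, so $J$ is onto.

Finally let $v=\Phi(\la)\psi$. By (c) and \eqref{jost},
$v-K_\la v-e^{-i\la r}\psi-e^{i\la r}A(\la)\psi$ solves $w''+\la^2w=0$ and tends
to $0$ as $r\to\infty$, so it vanishes. The wave with data $J\phi$ is
$J(\cos(t\la)\phi)$, and \eqref{WJ} follows from Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
By (a) and Lemma \ref{point},
$L^2(X_j)=\Hh_{j,+}\oplus\bigoplus_{\kappa>0}\Hh_{j,\kappa}$, with finitely many
nonzero summands. On $\Hh_{1,+}$ we put $U=J_2J_1^{-1}$. By \eqref{same},
\eqref{WJ} and the boundedness of $W_j$, we have $W_2U=W_1$ there.

Fix $\kappa>0$ and write $\beta_j=\beta_{j,\kappa}$. By \eqref{same} and (d),
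$\beta_1\beta_1^*-\beta_2\beta_2^*$ is a differential operator. Its Schwartz
kernel is smooth and supported on the diagonal, so it is zero. Thus
$\|\beta_1^*\psi\|=\|\beta_2^*\psi\|$ for all $\psi\in H^0$. Since $\beta_j$ is
injective, $\beta_j^*$ maps onto $\Hh_{j,\kappa}$. Hence
$U\beta_1^*\psi=\beta_2^*\psi$ defines a unitary map
$\Hh_{1,\kappa}\to\Hh_{2,\kappa}$. It satisfies
$\beta_2U\beta_1^*=\beta_1\beta_1^*$, that is, $\beta_2U=\beta_1$. By Lemma
\ref{point} this means that $W_2U=W_1$ on $\Hh_{1,\kappa}$.

The direct sum of these maps is unitary and intertwines $P_1$ with $P_2$.
\end{proof}

\section{The Inverse Problem}\label{sec:inv}

We can now prove

\begin{thm}\label{main}
Let $(X_1,g_1)$ and $(X_2,g_2)$ be asymptotically hyperbolic manifolds with
common boundary $M$. Let $A_1$ and $A_2$ be their scattering matrices, taken
with respect to defining functions for which \eqref{normal} holds. If
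$A_1(\la)=A_2(\la)$ for all $\la\in\mr\setminus0$, then $g_1=\Psi^*g_2$ for a
diffeomorphism $\Psi:X_1\to X_2$ which is smooth up to $M$ and restricts to the
identity on $M$.
\end{thm}

Throughout, $U$ is the operator given by Theorem \ref{unitary}. Bounded
functions are identified with the corresponding multiplication operators.

\subsection{The collar}

\begin{prop}\label{collar}
$U$ maps $L^2(\C)\subset L^2(X_1)$ onto $L^2(\C)\subset L^2(X_2)$. When both
spaces are identified with $L^2((r_0,\infty);H^0)$, this map is the identity.
In particular $Ua=aU$ for every bounded measurable function $a$ which vanishes
outside $\C$.
\end{prop}

\begin{proof}
Since $W_2U=W_1$, Theorem \ref{support} shows that $f$ vanishes on $\C_R$ if and
only if $Uf$ does. As $U$ is unitary, it follows that
$U\one_{\C_R}=\one_{\C_R}U$ for all $R\ge r_0$. Therefore $U\one_I=\one_IU$ for
every interval $I\subset(r_0,\infty)$, where $\one_I$ is regarded as a function
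of $r$.

Let $f\in L^2(\C)$. Divide $(r_0,\infty)$ into intervals $I$ of length $\delta$,
and put $f_I=\one_If$. The identity $W_2Uf_I=W_1f_I$ says that
\[
\one_I(Uf-f)=Uf_I-f_I=K_2Uf_I-K_1f_I.
\]
By \eqref{Kbound} the right side has $H^{-2}$ norm at most $C\|f_I\|$ for every
$r$. Squaring, integrating over $I$ and summing, we get
\[
\int_{r_0}^\infty\|(Uf-f)(r)\|_{-2}^2\,dr\le C\delta\sum_I\|f_I\|^2
=C\delta\|f\|^2.
\]
Since $\delta$ is arbitrary, $Uf=f$. The last assertion follows because $U$ also
preserves the orthogonal complement of $L^2(\C)$.
\end{proof}

\subsection{The interior}

For $p\in\intx_j$ let $e_{j,p}=\exp(-\dist_j(p,\cdot))$, which is understood to
be $0$ on the components not containing $p$. By completeness, $e_{j,p}$ belongs
to the algebra $C_0(\intx_j)$ of continuous functions vanishing at infinity.

\begin{lemma}\label{distance}
Let $\Theta:O_1\to O_2$ be a homeomorphism between open subsets of $\intx_1$ and
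$\intx_2$. Suppose that $U\one_V=\one_{\Theta(V)}U$ for every open
$V\subset O_1$. Then $Ue_{1,p}=e_{2,\Theta(p)}U$ for every $p\in O_1$.
\end{lemma}

\begin{proof}
$U$ sends the wave with data $f$ to the wave with data $Uf$. So the first wave
vanishes on $(-T,T)\times V$ exactly when the second vanishes on
$(-T,T)\times\Theta(V)$. By Theorem \ref{tataru} on both manifolds, and the
unitarity of $U$,
\[
U\one_{\{\dist_1(\cdot,V)<T\}}=\one_{\{\dist_2(\cdot,\Theta(V))<T\}}U,\qquad T>0.
\]
Integration against $e^{-T}dT$ gives
$Ue^{-\dist_1(\cdot,V)}=e^{-\dist_2(\cdot,\Theta(V))}U$. As $V$ shrinks to $p$,
these two functions converge uniformly to $e_{1,p}$ and $e_{2,\Theta(p)}$.
\end{proof}

The next fact is familiar from the boundary control method \cite{BD,KKL}.

\begin{lemma}\label{generate}
The functions $e_{j,p}$, $p\in\C$, generate a dense subalgebra of
$C_0(\intx_j)$.
\end{lemma}

\begin{proof}
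They are real, and they have no common zero because $\C$ meets every component.
By the Stone--Weierstrass theorem it suffices to show that they separate
points. Suppose that $\dist(p,z)=\dist(p,z')$ for all $p\in\C$. Take a
minimizing unit speed geodesic $\gamma:[0,\ell]\to\intx_j$ from a point of
$\C\setminus\{z\}$ to $z$, and $\delta\in(0,\ell)$ with $\gamma(\delta)\in\C$.
Then $\dist(\gamma(0),z')=\ell$ and $\dist(\gamma(\delta),z')=\ell-\delta$. So
$\gamma|_{[0,\delta]}$, followed by a minimizing geodesic from $\gamma(\delta)$
to $z'$, is a minimizing path. It has no corner and therefore coincides with
$\gamma$. Thus $z'=z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{collar}, Lemma \ref{distance} applies to the identity map of
$\C$. Hence $Ue_{1,p}U^{-1}=e_{2,p}$ for $p\in\C$. The operator norm of a
continuous function is its supremum norm. So, by Lemma \ref{generate},
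conjugation by $U$ is an isomorphism of $C_0(\intx_1)$ onto $C_0(\intx_2)$. By
Gelfand's theorem there is a homeomorphism $\Psi:\intx_1\to\intx_2$ such that
\begin{equation}\label{gelfand}
UaU^{-1}=a\circ\Psi^{-1},\qquad a\in C_0(\intx_1).
\end{equation}

Let $V\subset\intx_1$ be open. Letting $a$ increase to $\one_V$ in
\eqref{gelfand} gives $U\one_V=\one_{\Psi(V)}U$. So Lemma \ref{distance} applies
to $\Psi$ as well. Together with \eqref{gelfand} it yields
$e_{2,\Psi(p)}\circ\Psi=e_{1,p}$ for all $p\in\intx_1$, which means that $\Psi$
preserves distances. By the Myers--Steenrod theorem \cite{MS}, a distance
preserving bijection between Riemannian manifolds is a smooth isometry. Thus
$\Psi$ is a diffeomorphism and $\Psi^*g_2=g_1$.

Finally, Proposition \ref{collar} and \eqref{gelfand} show that
$a\circ\Psi^{-1}=a$ for every $a\in C_c(\C)$. Hence $\Psi(x,y)=(x,y)$ on $\C$.
It follows that $\Psi$ extends to a diffeomorphism $X_1\to X_2$, smooth up to
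the boundary and equal to the identity on $M$.
\end{proof}

\end{document}
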